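\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\let\epsilon\varepsilon
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[The entry-exit function in higher dimensions]{The entry-exit function in higher dimensions and the spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For small $\epsilon>0$, solutions of $\dot x=\epsilon$, $\dot z=(A(x)+\epsilon B(x))z$, $z\in\C^n$, that reach the $x$-axis where it is attracting stay near it after it has lost stability. For $n=1$ the point of departure is given by the entry-exit function. We obtain its counterpart for every $n$, when $B$ is entire and $A$ is a generic polynomial matrix: the integral of $\lambda\,dx$ along a path on the spectral curve $\det(\lambda I-A(x))=0$ must have zero real part. The path does not depend on $B$, and it may leave the real axis. This follows from a complete asymptotic expansion of the transition matrix as a finite combination of WKB series, with coefficients that depend only on the curve. No assumption is made on the Stokes geometry.
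\end{abstract}

\maketitle

\section{Introduction}

Consider the slow-fast system
\begin{align}
\dot x&=\epsilon,\label{eq1}\\
\dot z&=(A(x)+\epsilon B(x))z,\label{eq2}
\end{align}
with $x\in\mathbb R$ and $z\in\C^n$. Real systems are included. The $x$-axis is invariant. Suppose that the eigenvalues of $A(a)$ have negative real part, and that the axis loses stability to the right of $a$. A solution that starts at $(a,z_0)$ falls toward the axis, drifts along it into the unstable region, and regains its initial distance at some point $x=p_\epsilon(a)$.

For $n=1$ and $A$ real, $p_\epsilon(a)$ tends to the point $p_0(a)$ defined by the entry-exit relation
\begin{equation}\label{scalar}
\int_a^{p_0(a)}A(x)\,dx=0.
\end{equation}
De Maesschalck and Schecter \cite{DS} explained this relation by blow-up, also for nonlinear planar systems, and proved that the return map is smooth up to $\epsilon=0$.

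For $n>1$ two substitutes for the integral in \eqref{scalar} suggest themselves. In terms of the eigenvalues $\lambda_i$ of $A$, they are
\begin{equation}\label{guesses}
\int_a^b\max_i\Re\lambda_i\,dx\qquad\text{and}\qquad\max_i\int_a^b\Re\lambda_i\,dx.
\end{equation}
Both can give the wrong exit point; see Section \ref{sec:ex}. Entry-exit relations are known when one eigenvalue stays separated from the others \cite{Liu}, when the linearization is diagonal \cite{HR}, when two real eigenvalues meet \cite{KKPS}, and for Jordan blocks \cite{Bor}. As the last paper points out, a general theory has been lacking.

The main obstacle appears where two eigenvalues have equal real parts and different imaginary parts. In an analytic system the two modes are then coupled by an exponentially small amount. Its size is decided at complex values of $x$, as in the delayed Hopf bifurcation \cite{N2}, and it affects the exit point at leading order. For $n=2$ such couplings are computed by the complex WKB method \cite{Fed,Vor}. For $n\ge3$, crossing Stokes lines generate new Stokes lines \cite{BNR,HKT}, and the classical method no longer applies as it stands.

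What should be true for $n\ge3$ has been described in geometry and physics. Gaiotto, Moore and Neitzke \cite{GMN} predict that the transition matrix is a combination of contributions of paths on the spectral curve. The conjectures of Katzarkov, Noll, Pandit and Simpson \cite{KNPS} predict that its exponential growth rate is controlled by this curve alone; they are verified there for the example of \cite{BNR}. The general results closest to ours are due to Simpson, and concern compact Riemann surfaces. He obtained asymptotic expansions when the leading term is diagonal \cite{S1}. For a generic leading term he proved that the Laplace transform of the monodromy continues with locally finite branching, so that the upper growth rate belongs to a set read off from the spectral curve \cite{S2}. That method does not give asymptotic expansions.

In this paper we obtain the expansion for polynomial systems of any dimension, show that it is governed by the spectral curve alone, and deduce the entry-exit relation.

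Let $A$ be a polynomial matrix. Put $\chi(x,\lambda)=\det(\lambda I-A(x))$, and let $\Sigma=\{\chi=0\}\subset\C^2$ be the \emph{spectral curve}. A \emph{turning point} is an $x\in\C$ at which $A(x)$ has a multiple eigenvalue. Let $\Sigma^\circ$ be the part of $\Sigma$ over the other values of $x$, and let $\Pi$ be the spectral projection, regarded as a function on $\Sigma^\circ$. Away from turning points, the map $\ad_A=[A,\cdot\,]$ has the partial inverse
\[
K(x)E=\sum_{i\ne j}\frac{\Pi_iE\,\Pi_j}{\lambda_i-\lambda_j},\qquad\Pi_i=\Pi(x,\lambda_i).
\]
We assume:
\begin{enumerate}
\item[(H1)] $\Sigma$ is connected, and $d\chi\ne0$ on $\Sigma$.
\item[(H2)] $K(x)$ is bounded as $x\to\infty$ in $\C$.
\end{enumerate}
By (H1) there are finitely many turning points. They may be real. Condition (H2) holds if the leading coefficient of $A$ has distinct eigenvalues.

Let $T_\epsilon(a,b)$ be the transition matrix from $a$ to $b$ of
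\begin{equation}\label{lin}
\epsilon\,\frac{dz}{dx}=(A(x)+\epsilon B(x))z.
\end{equation}
Near each point of $\Sigma^\circ$, equation \eqref{lin} has a formal solution
\[
e^{\frac1\epsilon\int\lambda\,dx}\,y,\qquad y=y_0+\epsilon y_1+\cdots,\quad y_0\neq0,
\]
unique up to a formal factor independent of $x$. Let $\gamma$ be a path in $\Sigma^\circ$ from a point $P$ over $a$ to a point $Q$ over $b$. We put
\[
Z_\gamma=\int_\gamma\lambda\,dx.
\]
Let $W_\gamma=\sum_j\epsilon^jW_{\gamma,j}$ be the formal matrix that sends $y(P)$ to its continuation $y(Q)$ along $\gamma$, and annihilates the series $y$ of the other $n-1$ points over $a$. The leading term $W_{\gamma,0}$ has rank one, and it maps the eigenline at $P$ onto the eigenline at $Q$. It depends on $B$ only through the factor $\exp\int_\gamma\tr(\Pi B)\,dx$. We call two paths homologous if they have the same ends and their difference is zero in $H_1(\Sigma,\Z)$.

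\begin{thm}\label{th:main}
Assume (H1) and (H2), and let $a<b$ not be turning points. There are a nonempty finite set $\Gamma=\Gamma(a,b)$ of pairwise nonhomologous paths in $\Sigma^\circ$, each from a point over $a$ to a point over $b$, and nonzero constants $c_\gamma$, such that:
\begin{enumerate}
\item $\Re Z_\gamma$ has the same value $u=u(a,b)$ for all $\gamma\in\Gamma$.
\item For every entire matrix $B$ and every $m\ge1$, as $\epsilon\to0^+$,
\begin{equation}\label{expansion}
T_\epsilon(a,b)=\sum_{\gamma\in\Gamma}c_\gamma e^{Z_\gamma/\epsilon}\sum_{j<m}\epsilon^jW_{\gamma,j}+\mathcal O(\epsilon^me^{u/\epsilon}).
\end{equation}
\item The same $\Gamma$ and $c_\gamma$ serve for every polynomial matrix with the same characteristic polynomial as $A$.
\end{enumerate}
\end{thm}

Note that the error in \eqref{expansion} is small compared with $e^{u/\epsilon}$, which may be exponentially smaller than any bound obtained on the real axis.

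We return to \eqref{eq1}--\eqref{eq2}. Suppose that $a$ is not a turning point and that the eigenvalues of $A(a)$ have negative real part. Choose a Hermitian norm for which $\Re\langle A(a)z,z\rangle<0$ when $z\neq0$. Let $z_0$ have a nonzero component in each eigenline of $A(a)$, and let $p_\epsilon(a)\le\infty$ be the first $x>a$ at which $|z|=|z_0|$. We shall see that $u(a,\cdot)$ extends continuously across turning points and is negative just to the right of $a$. We define $p_0(a)$ to be its first zero, which we assume exists. Unless $p_0(a)$ is a turning point, it satisfies
\begin{equation}\label{inout}
\Re\int_\gamma\lambda\,dx=0,\qquad\gamma\in\Gamma(a,p_0(a)).
\end{equation}
This is the relation that replaces \eqref{scalar}. To exclude cancellation among the terms of \eqref{expansion}, we use one more condition:
\begin{enumerate}
\item[(H3)] $Z_\gamma\ne0$ for every path $\gamma$ with both ends over $a$, except closed paths homologous to zero.
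\end{enumerate}
Conditions (H1)--(H3) hold for almost every polynomial matrix of a given positive degree (Proposition \ref{prop:generic}).

\begin{cor}\label{cor:main}
Assume (H1) and (H2), and let $B$ be any entire matrix.
\begin{enumerate}
\item $\liminf_{\epsilon\to0}p_\epsilon(a)\ge p_0(a)$.
\item Suppose that (H3) holds, and that $u(a,\cdot)$ takes positive values arbitrarily near $p_0(a)$. Then for each $\delta>0$ the set of values $1/\epsilon$ for which $|p_\epsilon(a)-p_0(a)|>\delta$ has density zero.
\item Suppose that the eigenvalues of $A(p_0(a))$ are distinct and have nonzero real part, and that $\Gamma(a,p_0(a))$ consists of one path. Then $p_\epsilon(a)\to p_0(a)$, and $p_\epsilon(a)$ has a complete asymptotic expansion in powers of $\epsilon$.
\end{enumerate}
\end{cor}

The exceptional set in (2) is there because the leading term of \eqref{expansion} can oscillate. In a real system, for example, two conjugate paths can combine into a cosine.

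The proof uses neither Stokes lines nor steepest descent. We embed \eqref{lin} in a family of systems whose parameters are the periods of the WKB series. Adding $2\pi i$ to a period amounts to a change of the variable $z$, so the transition matrix is almost exactly periodic in these parameters. It also has exponential type, and so it is almost a Laurent polynomial in their exponentials. Finally, changing $1/\epsilon$ translates the parameters, and this determines how the coefficients of the polynomial depend on $\epsilon$. The idea that such a Laurent polynomial should exist comes from \cite{GMN}. The normal form on which we rely is in the spirit of Sibuya's uniform simplification \cite{Sib} and Neishtadt's exponentially accurate averaging \cite{N1}.

Theorem \ref{th:main} is proved in Section \ref{sec:per}, apart from the normal form, whose construction occupies Section \ref{sec:nf}. Section \ref{sec:exit} contains the proofs of the corollary and of the genericity statement, and Section \ref{sec:ex} an example.

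\begin{rem}
We prove that $\Gamma$ exists and depends only on $\Sigma$, $a$ and $b$. We do not give a general rule for drawing it; the spectral networks of \cite{GMN} are expected to provide one. We also do not treat terms nonlinear in $z$, or singular spectral curves such as those produced by exactly crossing eigenvalues.
\end{rem}

\section{Periodicity of the transition matrix}\label{sec:per}

From now on $k=1/\epsilon$, and a prime denotes $d/dx$.

\subsection{Matrices and forms}\label{sec:forms}

By (H1), $dx/\chi_\lambda=-d\lambda/\chi_x$ is a holomorphic $1$-form on $\Sigma$. Since $\Pi=\adj(\lambda I-A)/\chi_\lambda$, the form $\Pi\,dx$ is holomorphic on all of $\Sigma$. Given a holomorphic matrix $E$ on a disc, and a holomorphic function $\varphi$ on the part of $\Sigma$ over that disc, we put
\[
\pi(E)=\tr(\Pi E)\,dx,\qquad\varphi(A)=\sum_i\varphi(x,\lambda_i)\,\Pi_i.
\]
The first is a holomorphic $1$-form on that part of $\Sigma$. The second is holomorphic even at turning points, because the sum over the sheets of a holomorphic $1$-form is holomorphic. The map $\varphi\mapsto\varphi(A)$ is a ring homomorphism. Differentiating $\Pi_j^2=\Pi_j$ gives $\tr(\Pi_i\Pi_j')=0$ for all $i,j$. Hence
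\begin{equation}\label{identities}
\begin{gathered}
\pi(\varphi(A))=\varphi\,dx,\qquad\pi(\varphi(A)')=d\varphi,\\
\pi(\varphi(A)E)=\pi(E\varphi(A))=\varphi\,\pi(E).
\end{gathered}
\end{equation}

The matrix $\adj(\lambda I-A)$ does not vanish on $\Sigma$, since its trace is $\chi_\lambda$ and the trace of its product with $A'$ is $-\chi_x$. Therefore all eigenspaces of $A(x)$ are lines, for every $x$. It follows that $I,A,\dots,A^{n-1}$ are linearly independent, and that $\ad_A$ has rank $n^2-n$, at every $x$.

\subsection{A family of systems}

Fix a point $O$ of $\Sigma$ over $a$. In $\Sigma^\circ$ choose loops $\ell_1,\dots,\ell_N$ at $O$ that form a basis of $H_1(\Sigma,\Z)$. Also choose a path $\sigma_P$ in $\Sigma^\circ$ from $O$ to each of the $2n$ points $P$ over $a$ or $b$. Take $r\ge1$ such that the disc $|x|<r$ contains the turning points and the projections of these paths.

There are holomorphic functions $\psi_1,\dots,\psi_N$ on $\Sigma$ with
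\begin{equation}\label{psi}
\int_{\ell_j}\psi_l\,dx=\delta_{jl},\qquad\int_{\sigma_P}\psi_l\,dx=0.
\end{equation}
Indeed, an open Riemann surface carries holomorphic $1$-forms with arbitrary periods \cite{For}. We add to such a form the differential of a function with suitable values at the points $P$ and suitable jets at the finitely many zeros of $dx$. For $w\in\C^N$, with the maximum norm, let
\[
E_w=(w\cdot\psi)(A).
\]
We shall study the systems
\begin{equation}\label{family}
z'=(kA+E_w+E)z,\qquad|w|\le\kappa k,
\end{equation}
where $\kappa>0$ is small and $E$ is bounded. The matrix $kA+E_w$ has the spectral projections $\Pi$ and the eigenvalues $k\lambda+w\cdot\psi$.

Let $T$ be the transition matrix of \eqref{family} from $a$ to $b$, and let $C_0=1+\int_a^b\|A\|\,dx$. For small $\kappa$ and large $k$, Gronwall's inequality gives
\begin{equation}\label{trivial}
e^{-C_0k}\le\|T\|\le e^{C_0k}.
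\end{equation}
The upper bound also holds on subintervals. Put $M=3C_0+1$.

\begin{prop}\label{prop:nf}
There are $R>r$ and $\kappa>0$ with the following property. Let $\rho>0$, and let $k$ be sufficiently large. Suppose that $|w|\le\kappa k$, that $E$ is holomorphic and bounded by $\rho$ on $|x|<2R$, and that $v\in\C^N$ satisfies
\[
|v|\le\rho,\qquad v_l\equiv\int_{\ell_l}\pi(E)\pmod{2\pi i}.
\]
Then there are $\tilde w=w+v+\mathcal O(1/k)$ and a holomorphic matrix $g$ on $|x|<R$, with $g^{\pm1}=\mathcal O(1)$, such that
\begin{equation}\label{conj}
g'=(kA+E_{\tilde w})g-g(kA+E_w+E)+\mathcal O(e^{-Mk})\quad\text{on }|x|\le r.
\end{equation}
The bounds are uniform in $w$, $E$ and $v$.
\end{prop}

We prove this in Section \ref{sec:nf}. Let $\tilde T$ be the transition matrix of $z'=(kA+E_{\tilde w})z$. By \eqref{conj}, variation of constants and \eqref{trivial},
\begin{equation}\label{Tconj}
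g(b)\,T\,g(a)^{-1}=\tilde T+\mathcal O(e^{-k}\|\tilde T\|).
\end{equation}

\subsection{WKB invariants}

Fix $m\ge2$. Lift the paths $\ell_l$ and $\sigma_P$, starting from one point over $O$, to the universal cover of $\Sigma^\circ$. Consider a thin neighborhood of the lifts. We decrease $\kappa$ so that the eigenvalues of $A+E_w/k$ stay separated there. An \emph{amplitude} of \eqref{family} is a holomorphic vector $y$ on such a neighborhood that is bounded uniformly in $k$, has $|y(O)|$ bounded below, and satisfies
\begin{equation}\label{amp}
y'=(kA+E_w+E-k\lambda-w\cdot\psi)y+\mathcal O(k^{-m}).
\end{equation}
We obtain one by truncating the formal WKB series, with $A+E_w/k$ as leading matrix. It depends holomorphically on $w$. Its leading term is an eigenvector $y_0$ with $\Pi(y_0'-Ey_0)=0$, and so does not depend on $w$.

Amplitudes are unique up to a constant factor and an error $\mathcal O(k^{-m})$, on a smaller neighborhood. To see this, note that \eqref{amp} gives $(I-\Pi)y=\mathcal O(1/k)$. So from two amplitudes we can form a combination $d$ with $\Pi d=0$ at $O$. By \eqref{amp},
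\[
(I-\Pi)d=\mathcal O\big((|d|+|d'|+k^{-m})/k\big),\qquad(\Pi d)'=(\Pi'+\Pi E)d+\mathcal O(k^{-m}).
\]
Cauchy's and Gronwall's inequalities show that on a smaller neighborhood $d=\mathcal O(k^{-1}\sup|d|+k^{-m})$. Repeating this $m$ times gives $d=\mathcal O(k^{-m})$.

In particular, the value of $y$ at the end of $\ell_l$ is $\mu_l\,y(O)+\mathcal O(k^{-m})$, where $\mu_l$ is the ratio of the $\Pi$-components of these two vectors. Let $Y_a$ be the matrix whose columns are the values of $y$ at the ends of the paths $\sigma_P$ with $P$ over $a$. Define $Y_b$ in the same way. These matrices and their inverses are bounded. The \emph{invariants} of \eqref{family} are
\[
\hat T=Y_b^{-1}TY_a,\qquad\omega_l=w_l+\log\mu_l\pmod{2\pi i}.
\]
From the equation for $y_0$ we have
\begin{equation}\label{omega}
\omega_l\equiv w_l+\omega_l^0+\int_{\ell_l}\pi(E)+\mathcal O(1/k),
\end{equation}
with constants $\omega_l^0$.

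For $E=0$ we use the truncated series and the branch $\omega=w+\omega^0+\mathcal O(1/k)$. By Cauchy's inequality this is a holomorphic change of coordinates, and its image contains the polydisc $|\omega|\le\kappa k/2$. On this polydisc we write $\hat T=F_k(\omega)$. The function $F_k$ is holomorphic, and up to constant factors it satisfies the bounds \eqref{trivial}.

\begin{lem}\label{lem:inv}
Let $|w|\le\kappa k/4$, and let $E$ be bounded on $|x|<2R$. Let $\hat T$ and $\omega$ be the invariants of \eqref{family}, where $\omega$ is any representative with $\omega-w=\mathcal O(1)$. Then there is $\tilde\omega=\omega+\mathcal O(k^{-m})$ such that
\[
\hat T=F_k(\tilde\omega)+\mathcal O(k^{-m}\|F_k(\tilde\omega)\|).
\]
\end{lem}

\begin{proof}
By \eqref{omega}, we can apply Proposition \ref{prop:nf} with some $v=\omega-w-\omega^0+\mathcal O(1/k)$. Let $\tilde\omega$ be the coordinate of the resulting $\tilde w$. Then $\tilde\omega=\omega+\mathcal O(1/k)$.

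If $y$ is an amplitude of \eqref{family}, then by \eqref{conj}
\[
g\,y\,\exp\int_O(w-\tilde w)\cdot\psi\,dx
\]
is an amplitude of $z'=(kA+E_{\tilde w})z$. By \eqref{psi}, its matrices $Y$ are $g(a)Y_a$ and $g(b)Y_b$, and its multipliers are $\mu_le^{w_l-\tilde w_l}+\mathcal O(k^{-m})$. By uniqueness of amplitudes, $\tilde\omega\equiv\omega+\mathcal O(k^{-m})$ modulo $2\pi i\Z^N$, and hence $\tilde\omega=\omega+\mathcal O(k^{-m})$. The formula for $\hat T$ follows from \eqref{Tconj} and the same uniqueness.
\end{proof}

\subsection{Approximation by a Laurent polynomial}

Let
\[
S_k=\sup_{|\omega|\le5}\|F_k(\omega)\|.
\]
For $\nu\in\Z^N$ define the matrix
\[
f_\nu(k)=\frac1{(2\pi)^N}\int_{[-\pi,\pi]^N}F_k(i\theta)\,e^{-i\nu\cdot\theta}\,d\theta.
\]
(If $N=0$, then $F_k=f_0(k)$ and the next proposition is trivial.)

\begin{prop}\label{prop:laurent}
There is an integer $L$, independent of $k$, such that on each bounded set
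\[
F_k(\omega)=\sum_{|\nu|\le L}f_\nu(k)\,e^{\nu\cdot\omega}+\mathcal O(k^{-m}S_k).
\]
In particular, $\max_{|\nu|\le L}\|f_\nu(k)\|$ is comparable to $S_k$.
\end{prop}

\begin{proof}
Let $\mathbf e_l$ be the unit vectors of $\C^N$. Lemma \ref{lem:inv} with $E=0$ shows that, for $|\omega|\le\kappa k/5$,
\begin{equation}\label{step}
F_k(\omega)=F_k(\tilde\omega)+\mathcal O(k^{-m}\|F_k(\tilde\omega)\|),\quad\tilde\omega=\omega\pm2\pi i\mathbf e_l+\mathcal O(k^{-m}).
\end{equation}
Suppose that $\omega$ is purely imaginary and $|\omega|\le\kappa k/6$. After $\mathcal O(k)$ steps of the form \eqref{step} we arrive in $|\omega|\le5$. Since $m\ge2$, the accumulated errors tend to $0$. Thus
\begin{equation}\label{imag}
\|F_k(\omega)\|\le2S_k.
\end{equation}

Next let $\omega=\xi+i\theta$, with $\xi\neq0$ and $|\omega|\le3\sqrt k$. Consider the function $\zeta\mapsto F_k(i\theta+\zeta\xi/|\xi|)$ on the half-disc $|\zeta|\le\kappa k/8$, $\Re\zeta\ge0$. On the diameter it satisfies \eqref{imag}. On the arc it is $\mathcal O(e^{2C_0k}S_k)$, by both inequalities in \eqref{trivial}. The harmonic measure of the arc at $\zeta=|\xi|$ is $\mathcal O(|\xi|/k)$. The two-constants theorem therefore gives an integer $L$ such that
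\begin{equation}\label{type}
\|F_k(\omega)\|\le2S_k\,e^{L|\Re\omega|},\qquad|\omega|\le3\sqrt k.
\end{equation}
From \eqref{step}, \eqref{type} and Cauchy's inequality, for $|\omega|\le2\sqrt k$,
\begin{equation}\label{almost}
F_k(\omega+2\pi i\mathbf e_l)-F_k(\omega)=\mathcal O(k^{-m}S_k\,e^{L|\Re\omega|}).
\end{equation}

Now fix all variables but one in a bounded set, and write $\xi+i\theta$ for the remaining one. Put
\[
\phi_j(\xi)=\frac1{2\pi}\int_{-\pi}^\pi F_k(\xi+i\theta)\,e^{-j(\xi+i\theta)}\,d\theta.
\]
By the Cauchy--Riemann equations, $d\phi_j/d\xi$ is a boundary term, which \eqref{almost} controls. Hence
\[
\phi_j=\mathcal O(S_k\,e^{L|\xi|-j\xi}),\qquad\frac{d\phi_j}{d\xi}=\mathcal O(k^{-m}S_k\,e^{L|\xi|-j\xi}),
\]
uniformly in $j$. Let $|j|>L$, and integrate from $\xi$ to $\xi+\operatorname{sgn}(j)\sqrt k$. For bounded $\xi$ we get
\[
e^{j\xi}\phi_j(\xi)=\mathcal O\Big(\frac{k^{-m}S_k}{|j|-L}\Big).
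\]
By Parseval's identity, the Fourier modes $|j|>L$ in this variable have total $L^2$ norm $\mathcal O(k^{-m}S_k)$.

We apply this to each of the $N$ variables. For bounded $\xi\in\mathbb R^N$, the function $F_k(\xi+i\,\cdot)$ differs from its modes $|\nu|\le L$ by $\mathcal O(k^{-m}S_k)$ in $L^2([-\pi,\pi]^N)$. By the estimate for $d\phi_j/d\xi$, the coefficient of $e^{\nu\cdot\omega}$ in these modes is $f_\nu(k)+\mathcal O(k^{-m}S_k)$. So the required estimate holds in $L^2$ for bounded $\xi$ and $\theta\in[-\pi,\pi]^N$. By \eqref{almost} it holds in $L^2$ on every bounded set, and by the mean value property it holds pointwise.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $P$ lie over $a$, let $Q$ lie over $b$, and let $|\nu|\le L$. To these we associate the path $\gamma$ that follows $\sigma_P^{-1}$, then $\ell_1^{\nu_1}\cdots\ell_N^{\nu_N}$, then $\sigma_Q$. These paths are pairwise nonhomologous. Let $f_\gamma(k)$ be the $(Q,P)$ entry of $f_\nu(k)$, and let $f(k)$ be the vector of all the $f_\gamma(k)$.

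Let $0\le s\le1$, and let $w$ be bounded. The system $z'=((k+s)A+E_w)z$ belongs to the family \eqref{family} for the value $k+s$. It also belongs to the family for the value $k$, with parameter $0$ and $E=sA+E_w$. An amplitude in the first sense becomes one in the second sense after multiplication by $\exp\int_O(s\lambda+w\cdot\psi)\,dx$. So if its invariants in the first sense are $F_{k+s}(\omega)$ and $\omega$, in the second sense they are
\[
e^{-s\Lambda_b}F_{k+s}(\omega)\,e^{s\Lambda_a}\qquad\text{and}\qquad\omega+s(Z_{\ell_1},\dots,Z_{\ell_N}).
\]
Here $\Lambda_a$ and $\Lambda_b$ are the diagonal matrices of the numbers $Z_{\sigma_P}$ and $Z_{\sigma_Q}$. We apply Lemma \ref{lem:inv} and Proposition \ref{prop:laurent}, and take Fourier coefficients. The result is
\begin{equation}\label{recursion}
f_\gamma(k+s)=e^{sZ_\gamma}f_\gamma(k)+\mathcal O(k^{-m}|f(k)|).
\end{equation}

For integer $k$ this says that $f(k+1)=(D+R_k)f(k)$, where $D=\diag(e^{Z_\gamma})$ and $\sum\|R_k\|<\infty$. By the discrete Levinson theorem \cite{BL}, such a system has, for large $k$, a fundamental matrix $(I+o(1))D^k$. Since $f(k)\ne0$, there are $u\in\mathbb R$ and constants $c_\gamma$, not all zero, with
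\[
f_\gamma(k)=c_\gamma e^{kZ_\gamma}+o(e^{ku}),\qquad c_\gamma=0\ \text{ unless }\Re Z_\gamma=u.
\]
The error in \eqref{recursion} is therefore $\mathcal O(k^{-m}e^{ku})$. We sum the scalar recursion for $f_\gamma$ from infinity if $\Re Z_\gamma\ge u$, and from a fixed starting value otherwise. This gives
\begin{equation}\label{coeff}
f_\gamma(k)=c_\gamma e^{kZ_\gamma}+\mathcal O(k^{1-m}e^{ku}).
\end{equation}
By \eqref{recursion}, this holds for all large real $k$. Let $\Gamma=\{\gamma:c_\gamma\ne0\}$.

Now take $w=0$ and $E=B$, so that $e^{\omega_l}=\mu_l$. Let $e_{QP}$ be the matrix units. Lemma \ref{lem:inv}, Proposition \ref{prop:laurent} and \eqref{coeff} give
\[
T=Y_b\hat TY_a^{-1}=\sum_{\gamma\in\Gamma}c_\gamma e^{kZ_\gamma}\,\mu^\nu\,Y_b\,e_{QP}\,Y_a^{-1}+\mathcal O(k^{1-m}e^{ku}).
\]
The matrix $\mu^\nu Y_be_{QP}Y_a^{-1}$ annihilates the amplitudes at the other points over $a$. Up to $\mathcal O(k^{-m})$, it sends the amplitude at $P$ to its continuation along $\gamma$. So it agrees with the series $W_\gamma$ up to $\mathcal O(k^{-m})$. This is \eqref{expansion} with $m-1$ in place of $m$, uniformly for $B$ bounded on $|x|<2R$.

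The numbers $u$ and $c_\gamma$ do not depend on $m$. Indeed, for $B=E_{i\theta}$ the term $W_{\gamma,0}$ equals $e^{i\nu\cdot\theta}$ times its value for $B=0$. Thus the leading term of each $c_\gamma e^{kZ_\gamma}$ is recovered from $T$ as an entry, in the eigenbases, of a Fourier coefficient in $\theta$. This proves conclusions (1) and (2).

For (3), let $\tilde A$ have the same characteristic polynomial. The images of the two adjugates are holomorphic line bundles on $\Sigma$. They are trivial because $\Sigma$ is noncompact \cite{For}. So $\adj(\lambda I-A)=\alpha\beta^T$ and $\adj(\lambda I-\tilde A)=\tilde\alpha\tilde\beta^T$, with holomorphic vectors on $\Sigma$. Let $G$ be the sum over the sheets of $\tilde\alpha\beta^T/\chi_\lambda$. As in Section \ref{sec:forms}, $G$ is entire. It satisfies $G\alpha=\tilde\alpha$, and exchanging the two matrices produces an entire inverse. Hence $\tilde A=GAG^{-1}$. Substituting $Gz$ for $z$ turns the system with data $(\tilde A,B)$ into the one with data $(A,\,G^{-1}BG-G^{-1}G')$. The transition matrix and the series $W_\gamma$ transform in the same way, and (3) follows. \qed

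\section{The normal form}\label{sec:nf}

In this section we prove Proposition \ref{prop:nf}. The conjugacy equation loses a derivative. We therefore truncate the offending term at a degree proportional to $k$. On a large disc the truncated term is a small perturbation, and on $|x|\le r$ the part discarded is exponentially small.

By (H2), $K(x)$ has a bound $K_0$ on $|x|\ge r$. We fix
\[
R\ge\max(2er,\,56MK_0).
\]
Constants $C$ may depend on $R$. Let $\mathcal H$ be the space of matrices that are holomorphic on $|x|<R$ and continuous on $|x|\le R$, with the supremum norm. There are no turning points in $|x|\ge r$, so the loops $\ell_l$ are a homology basis for the part of $\Sigma$ over any larger disc.

\subsection{The linearized equation}

Since $\ad_A$ has constant rank, its Smith normal form over $\C[x]$ has only zeros and ones on the diagonal. Away from turning points, its image consists of the matrices $F$ with $\tr(\Pi_iF)=0$ for all $i$. Hence there is a linear map $J(x)$, polynomial in $x$, such that
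\begin{equation}\label{J}
[A,JF]=F\quad\text{whenever }\pi(F)=0.
\end{equation}

\begin{lem}\label{lem:linear}
There is a bounded linear map $X\mapsto(h,\eta,v)$ from $\mathcal H$ to $\mathcal H\times\mathcal H\times\C^N$ such that
\[
h'-[A,\eta]-E_v=X,\qquad[A,h]=0.
\]
On the circle $|x|=R$ one has $\eta=-KX+\eta_1$, where the $C^1$ norm of $\eta_1$ is at most $C\|X\|$.
\end{lem}

\begin{proof}
Put $v_l=-\int_{\ell_l}\pi(X)$. Then $\varphi=\int_O(\pi(X)+v\cdot\psi\,dx)$ is single-valued. Let $h=\varphi(A)$ and $F=h'-E_v-X$. By \eqref{identities}, $\pi(F)=0$. On the circle, $\varphi$ and $d\varphi/dx$ are bounded by $C\|X\|$. By the maximum principle, so are $\|h\|$, $\|h'\|$ and $\|F\|$.

The diagonal part $\sum_i\Pi_i(JF)\Pi_i$ of $JF$ can be written $\sum_{j<n}d_j(x)A^j$. The $d_j$ solve the linear system
\[
\sum_jd_j\tr(A^{i+j})=\tr(A^iJF),\qquad0\le i<n,
\]
whose determinant is the discriminant of $\chi$. So they are meromorphic, with poles of bounded order at the turning points. Let $d_j^-$ be the sum of the principal parts of $d_j$, and put
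\[
\eta=JF-\sum_j(d_j-d_j^-)A^j.
\]
Then $\eta\in\mathcal H$, and $[A,\eta]=F$ by \eqref{J}. The diagonal part of $\eta$ is $\sum d_j^-A^j$, and its off-diagonal part is $KF$. Since $K$ annihilates diagonal matrices, on the circle we have
\[
\eta=-KX+K\sum_i\varphi(x,\lambda_i)\,\Pi_i'+\sum_jd_j^-A^j.
\]
The last two terms have $C^1$ norm at most $C\|X\|$.
\end{proof}

\subsection{Small perturbations}

Let $j=\lceil Mk\rceil$, and let $\mathcal V$ be the de la Vall\'ee Poussin mean of order $j$ on the circle $|x|=R$. It preserves the Fourier modes of order at most $j$, annihilates those of order at least $2j$, and has norm at most $3$. For $\eta$ as in Lemma \ref{lem:linear}, Bernstein's inequality and the choice of $R$ give
\begin{equation}\label{bern}
\frac1k\|(\mathcal V\eta)'\|\le\Big(\frac{6jK_0}{kR}+\frac Ck\Big)\|X\|\le\frac14\|X\|
\end{equation}
for large $k$. On the other hand, $\eta-\mathcal V\eta$ vanishes to order $j$ at the origin, and $R\ge2er$. By the Schwarz lemma and Cauchy's inequality,
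\begin{equation}\label{tail}
(\eta-\mathcal V\eta)'=\mathcal O(e^{-Mk}\|\eta\|)\quad\text{on }|x|\le r.
\end{equation}

\begin{lem}\label{lem:small}
There is $\kappa>0$ with the following property. Let $k$ be large, let $|w|\le2\kappa k$, and let $E\in\mathcal H$ be sufficiently small. Then \eqref{conj} has a solution with $g=I+\mathcal O(\|E\|)$ in $\mathcal H$ and $\tilde w=w+\mathcal O(\|E\|)$.
\end{lem}

\begin{proof}
We look for $g=I+h+\eta/k$ and $\tilde w=w+v$, where $(h,\eta,v)$ is the image under Lemma \ref{lem:linear} of an unknown $X\in\mathcal H$. Since $h$ commutes with $A$, it commutes with $E_w$. A direct calculation then shows that the equation
\[
g'=(kA+E_{\tilde w})g-g(kA+E_w+E)+\frac1k(\eta-\mathcal V\eta)'
\]
is equivalent to
\begin{equation}\label{fixed}
X=\frac1k[E_w,\eta]-\frac1k(\mathcal V\eta)'+E_v(g-I)-gE.
\end{equation}
For small $\kappa$ the first term on the right is a linear operator in $X$ of norm at most $1/4$. By \eqref{bern}, so is the second. The other terms are $-E$ and two bilinear expressions, in $(X,X)$ and $(X,E)$, bounded uniformly in $k$. So for small $E$ the right side of \eqref{fixed} is a contraction of the ball $\|X\|\le4\|E\|$. Its fixed point gives \eqref{conj}, by \eqref{tail}.
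\end{proof}

\subsection{Proof of Proposition \ref{prop:nf}}

By the condition on $v$, the function
\[
\varphi=\exp\int_O\big(v\cdot\psi\,dx-\pi(E)\big)
\]
is single-valued. Let $h=\varphi(A)$. On $|x|\le3R/2$ the matrices $h^{\pm1}$ and $h'$ are bounded, and $h$ commutes with $kA+E_w$. So the change of variable $z\mapsto hz$ turns the matrix of \eqref{family} into
\[
kA+E_{w+v}+F,\qquad F=hEh^{-1}+h'h^{-1}-E_v.
\]
By \eqref{identities}, $\pi(F)=\pi(E)+d\log\varphi-v\cdot\psi\,dx=0$.

The operator $F\mapsto[A+E_w/k,JF]$ preserves the condition $\pi(F)=0$, by \eqref{identities}. On the matrices satisfying this condition it is $I+\mathcal O(\kappa)$, by \eqref{J}. So for small $\kappa$ we can write $F=[A+E_w/k,\eta]$, with $\eta$ holomorphic and bounded on $|x|<3R/2$. The further change $z\mapsto(I+\eta/k)z$ removes $F$, and leaves the matrix
\[
kA+E_{w+v}+\mathcal O(1/k)\quad\text{on }|x|\le R.
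\]
We apply Lemma \ref{lem:small} to this system, and take for $g$ the product of the three changes of variable. \qed

\section{Entry and exit}\label{sec:exit}

\subsection{Proof of Corollary \ref{cor:main}}

The argument with $B=E_{i\theta}$ in the proof of Theorem \ref{th:main} shows that
\[
u(a,b)=\sup_B\,\limsup_{\epsilon\to0}\,\epsilon\log\|T_\epsilon(a,b)\|.
\]
We use this formula to define $u(a,b)$ when $b$ is a turning point. By Gronwall's inequality, $u(a,\cdot)$ is locally Lipschitz. By the choice of norm, on some interval $[a,a+\delta]$ the function $|z|$ decreases at a rate of order $1/\epsilon$. So $u(a,\cdot)<0$ on $(a,p_0)$, where $p_0=p_0(a)$.

Let $I$ be a compact subinterval of $(a,p_0)$. We apply \eqref{expansion} at the points of a fine finite grid in $I$, and Gronwall's inequality between them. It follows that $z$ is exponentially small on $I$. This proves (1).

For (2), choose $b\in(p_0,p_0+\delta)$, not a turning point, with $u=u(a,b)>0$. By \eqref{expansion},
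\[
z(b)=e^{ku}\big(q(k)+\mathcal O(1/k)\big),\qquad q(k)=\sum_{\gamma\in\Gamma}c_\gamma e^{ik\operatorname{Im}Z_\gamma}\,W_{\gamma,0}z_0.
\]
Each $W_{\gamma,0}z_0$ is a nonzero vector in the eigenline at the end of $\gamma$. By (H3), two paths of $\Gamma$ with the same end have different values of $Z_\gamma$, and so different frequencies. Thus $q$ is a nonzero trigonometric sum. Its translates lie in a compact family of nonzero analytic functions. Therefore the set where $|q(k)|<k^{-1/2}$ has density zero. For large $k$ outside this set we have $|z(b)|>|z_0|$, so $p_\epsilon(a)<b$. Together with (1), this proves (2).

For (3), we apply \eqref{expansion} at $b=p_0$, where $u=0$, and put $x=p_0+\epsilon s$. For bounded $s$, equation \eqref{lin} is a regular perturbation problem. So $|z|^2$ has an asymptotic expansion in powers of $\epsilon$, which may be differentiated in $s$. Its leading term is $Ce^{2s\Re\lambda}$, where $C>0$ and $\lambda$ is the eigenvalue at the end of the path.

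Take $x_1<p_0$ such that $A$ is hyperbolic on $[x_1,p_0]$. For small $\epsilon$, equation \eqref{lin} has an exponential dichotomy there \cite{Cop}. That is, for some $\delta>0$,
\[
|z(x)|\le C\big(e^{-\delta(x-x_1)/\epsilon}|z(x_1)|+e^{-\delta(p_0-x)/\epsilon}|z(p_0)|\big).
\]
Here $z(x_1)$ is exponentially small and $z(p_0)$ is bounded. It follows that $\Re\lambda>0$, and that the first return to $|z|=|z_0|$ occurs at a bounded value of $s$. This value is a simple root, so it has an asymptotic expansion in powers of $\epsilon$. \qed

\subsection{Generic systems}

\begin{prop}\label{prop:generic}
Fix $a$ and $d\ge1$. For almost every real polynomial matrix $A$ of degree $d$, and for almost every complex one, $a$ is not a turning point and (H1)--(H3) hold.
\end{prop}

\begin{proof}
Outside a proper algebraic set, $\Sigma$ is nonsingular \cite{Bea}, $a$ is not a turning point, and the leading coefficient $A_d$ has distinct eigenvalues. Then $\Pi$ is bounded at infinity and the differences of eigenvalues grow like $|x|^d$, which gives (H2). Two factors of $\chi$ would have a resultant of positive degree, and so a common zero, which would be a singular point. Hence $\Sigma$ is connected.

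After removing a further algebraic set, we may assume that the turning points do not collide as $A$ varies. Locally there are then countably many classes of paths in (H3), and each $Z_\gamma$ is a holomorphic function of $A$. It suffices to show that none of these functions vanishes identically. If $\gamma$ is not closed, replacing $A(x)$ by $A(x+s)$ changes $Z_\gamma$ at a rate equal to a difference of eigenvalues of $A(a)$, which is nonzero.

Let $\gamma$ be closed and not homologous to zero. The derivative of $Z_\gamma$ in the direction $E$ is $\int_\gamma\pi(E)$. The holomorphic $1$-forms on $\Sigma$ with at most simple poles at infinity, together with their conjugates, span $H^1(\Sigma,\C)$. So one such form $\vartheta$ has a nonzero period on $\gamma$. We need a polynomial $E$ of degree at most $d$ with $\pi(E)=\vartheta$.

The sums over the sheets of $\lambda^j\vartheta/dx$, $0\le j<n$, are polynomials. Since $I,\dots,A^{n-1}$ are independent at every $x$, there is a polynomial $E$ for which the traces $\tr(A^jE)$ equal these sums. Then $\pi(E)=\vartheta$. Suppose that $E$ has degree $d'>d$. Since $\vartheta/dx=\mathcal O(1/x)$, the leading coefficient of $E$ has zero diagonal in the eigenbasis of $A_d$, so it equals $[A_d,C]$ for some matrix $C$. Subtracting $[A,x^{d'-d}C]$ lowers the degree and does not change $\pi(E)$. We repeat this until the degree is at most $d$.
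\end{proof}

\section{Example with a complex turning point}\label{sec:ex}

The following example needs only the classical asymptotics of the Airy function. It shows that \eqref{inout} can differ from both formulas in \eqref{guesses}. Let
\[
A(x)=\begin{pmatrix}-1&1\\ix-1&-1\end{pmatrix},\qquad\zeta(x)=-\tfrac23(1-ix)^{3/2}.
\]
The eigenvalues are $-1\pm\zeta'(x)$. Their real parts cross at $x=0$, and both are negative exactly when $|x|<\sqrt8$. The only turning point is $x=-i$. The curve $(\lambda+1)^2=ix-1$ is nonsingular and simply connected, and $K=\ad_A/(4(ix-1))$ is bounded at infinity. So (H1) and (H2) hold. There are four classes of paths from $a$ to $b$, with
\[
Z_\gamma=-(b-a)\pm\zeta(a)\pm\zeta(b).
\]

On the real axis $\Re\zeta$ is even. It increases for $x>0$ from the value $-2/3$, and it vanishes at $x=\sqrt3$. Let $-\sqrt8<a<-\sqrt3$ and $b>\sqrt3$. For $B=0$, equation \eqref{lin} has the solution $z=e^{-kx}(y,y'/k)$ with
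\[
y=\Ai\big(e^{-2\pi i/3}k^{2/3}(1-ix)\big).
\]
Recall that $\Ai(t)\sim(2\sqrt\pi)^{-1}t^{-1/4}e^{-\frac23t^{3/2}}$ for $|\arg t|<\pi$. Up to powers of $k$, the function $y$ therefore has size $e^{-k\Re\zeta(a)}$ at $a$ and size $e^{k\Re\zeta(b)}$ at $b$. So $u$ is the largest of the four values of $\Re Z_\gamma$:
\begin{equation}\label{uex}
u(a,b)=-(b-a)+\Re\zeta(a)+\Re\zeta(b).
\end{equation}
Thus $\Gamma$ consists of one path, which changes sheet by going around $x=-i$. By Theorem \ref{th:main}, the same path and the same exponent apply for every entire $B$.

The first expression in \eqref{guesses} is an upper bound for $u$, as one sees by diagonalizing $A$ on the real axis. So $u(a,b)<0$ for $a<b\le\sqrt8$. For $b>\sqrt8$ the function \eqref{uex} increases to infinity, and $p_0(a)$ is its unique zero. Conclusion (3) of Corollary \ref{cor:main} applies. For such $b$, the first expression in \eqref{guesses} exceeds $u$ by $4/3$, and the second is smaller than $u$ by $2\Re\zeta(a)>0$. The first therefore predicts an exit that is too early, and the second an exit that is too late.

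\end{document}
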